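# Moduli of rational elliptic surfaces of every index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miranda and Zanardini described the moduli space of marked rational elliptic surfaces of index two by toric geometry. We determine the coarse moduli space for every index $m\ge2$, with and without a marking, and with no genericity or stability hypothesis. Both spaces are open subsets of an explicit projective ninefold fibred over the modular curve $X_1(m)$. Apart from one point over each cusp, this ninefold is itself a coarse moduli space of surfaces with Wahl singularities. The moduli spaces are rational and have toric compactifications when $m\le10$ or $m=12$. For every other $m$ they are not unirational.

## 1. Introduction

We work over $\mathbb C$, fix $m\ge 2$, and put $\zeta=e^{2\pi i/m}$. A *rational elliptic surface of index $m$* is a smooth projective rational surface $Y$ with a relatively minimal genus one fibration that has a fibre $mD$ of multiplicity $m$. Then $-K_Y\sim D$, the curve $D$ is smooth or a cycle of rational curves, and $\mathcal O_D(D)$ has order $m$ [CD, Ch. V]. A *marking* is a smooth rational $m$-section $\theta$, equivalently a $(-1)$-curve.

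### Previous results

Miranda and Zanardini [MZ] realised a moduli space of marked surfaces of index two inside a nine-dimensional toric variety, and constructed toric compactifications. Elliptic surfaces with a bisection have since been studied through stable pairs [IZ1] and explicit models [RUZ]. The GIT stability of plane Halphen pencils is analysed in [Z, HZ].

For arbitrary $m$, the strongest result we know is due to D. Lee and Y. Lee [LL, §3]. They construct proper Deligne–Mumford stacks with projective coarse spaces whose general point is a marked surface of index $m$. These stacks are defined as closures, in moduli of stable pairs, of a locus of surfaces with smooth $D$ and twelve nodal fibres. General existence theorems for moduli of Calabi–Yau fibrations over curves, under stability conditions, are proved in [HH, IZ2].

To our knowledge, neither the moduli spaces nor their birational types had been determined for general $m$.

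### Results

Families are parametrised by reduced complex spaces. A *coarse moduli space* is a reduced complex space $M$ whose points correspond bijectively to isomorphism classes and which has the usual universal property. That is, classifying maps of families are holomorphic, and a map from $M$ to a complex space is holomorphic whenever its compositions with all classifying maps are.

A family of rational elliptic surfaces is a smooth proper morphism with such fibres. A marking of the family is a divisor, smooth over the base, that restricts to a marking on each fibre.

A *Wahl singularity* of index $r\ge2$ is $\frac1{r^2}(1,rk-1)$ with $\gcd(k,r)=1$. It is the fibre $\tau=0$ of
$$\{xy=w^r+\tau\}/\mu_r,\qquad\text{with weights }(1,-1,k).\tag{1}$$
A deformation is *$\mathbb Q$-Gorenstein* if it is locally pulled back from (1).

**Definition.** A *Wahl–Halphen surface of index $m$* is a normal projective rational surface $Y$ with at most Wahl singularities and with a reduced divisor $D\in|-K_Y|$ such that:

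- $(Y,D)$ is log canonical;
- $mD$ is a fibre of a morphism $Y\to\mathbb P^1$ with connected fibres.

Families of such surfaces are required to be proper, flat and $\mathbb Q$-Gorenstein.

The smooth Wahl–Halphen surfaces of index $m$ are exactly the rational elliptic surfaces of index $m$.

Each cusp of $X_1(m)$ has a *type* $d\mid m$, the number of sides of its Néron polygon (see §2.1). Let $U_d\subset X_1(m)$ be the complement of the cusps of type different from $d$. Put
$$\mathbb P_{E_8}=\mathbb P(1,2,2,3,3,4,4,5,6).$$

**Theorem A.** *For every $m\ge2$ there are a projective ninefold $Q_m$ with finite quotient singularities, a morphism $\pi:Q_m\to X_1(m)$, and a set $\Sigma\subset Q_m$ consisting of one point over each cusp, with the following properties.*

1. *The reduced fibres of $\pi$ are finite quotients of $\mathbb P_{E_8}$. For $m\ge5$, $\pi$ is a Zariski locally trivial $\mathbb P_{E_8}$-bundle.*
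2. *$M_m=\pi^{-1}(U_1)\setminus\Sigma$ is the coarse moduli space of all marked rational elliptic surfaces of index $m$.*
3. *$H_m=\pi^{-1}(U_m)\setminus\Sigma$ is the coarse moduli space of all unmarked rational elliptic surfaces of index $m$.*
4. *$Q_m\setminus\Sigma$ is the coarse moduli space of Wahl–Halphen surfaces of index $m$. The surfaces over a cusp of type $d<m$ are singular, and all their singularities have index $m/d$. Each is a $\mathbb Q$-Gorenstein limit of smooth surfaces of index $m$.*

**Theorem B.** *Let $M$ be either $M_m$ or $H_m$.*

1. *For $m\ge4$, $M$ is isomorphic to the complement of $\varphi(m)/2$ points in $U_1\times\mathbb P_{E_8}$.*
2. *$M$ is the complement of a finite set in a toric variety if and only if $m\le5$.*
3. *$M$ is birational to $X_1(m)\times\mathbb P^8$. If $m\le10$ or $m=12$, it is rational and has a toric compactification. Otherwise it is not unirational, and so has no toric compactification.*
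4. *The forgetful map $M_m\to H_m$ has generic degree $m^8$.*

For $m=2$, $\pi^{-1}(U_1)$ is the toric variety of [MZ], and the moduli space is obtained from it by deleting exactly one point. Theorem B determines how far the toric description extends.

Parts 3 and 4 of Theorem A use no polarisation, although the general surface has infinite automorphism group. The embeddings of $M_m$ and $H_m$ in $Q_m$ are different constructions. The first contracts $\theta$, and the second takes the Jacobian. We make no claim about the Wahl–Halphen moduli problem at the finitely many points of $\Sigma$.

Several ingredients are known. The space $\mathbb P_{E_8}$ parametrises degree one del Pezzo surfaces with a fixed smooth anticanonical curve [L, P], and its variation with the curve is studied in [FMW]. The relation between markings and torsion points is in [DM, Theorem 4.2]. For smooth surfaces, §§5.2–5.3 are versions of Ogg–Shafarevich theory and Kodaira's logarithmic transformation. The singular fibres in A(4) occur in Kawamata's list [K, Theorem 4.2], and smoothings of surfaces with such fibres are studied in [LL, §4].

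## 2. The variety $Q_m$

### 2.1. Level structures

Let $E_{a,b}$ be the cubic $y^2=x^3+ax+b$. A smooth genus one curve $C$ with a nonzero holomorphic form $\omega$ has *invariants* $(a,b)$, defined by
$$(\operatorname{Jac}C,\omega)\cong(E_{a,b},dx/2y).$$
Both the pair $(a,b)$ and the isomorphism are unique. Replacing $\omega$ by $\lambda^{-1}\omega$ scales $(a,b,x,y)$ with weights $(4,6,2,3)$.

The triples $(a,b,P)$, with $E_{a,b}$ smooth and $P$ of exact order $m$, form a connected finite étale cover of $\{4a^3+27b^2\ne0\}$. Let $V$ be the normalisation of $\mathbb A^2\setminus0$ in this cover. The group $\mathbb G_m$ acts on $V$ with finite stabilisers, and $V$ is a punctured affine cone over $V/\mathbb G_m=X_1(m)$. In particular, the preimage $V_U$ of a Zariski open subset $U\subsetneq X_1(m)$ is affine.

Near a nodal cubic, the Tate curve gives local coordinates $(c,q)$ on $\mathbb A^2$:
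$$a=-E_4(q)/(48c^4),\qquad b=E_6(q)/(864c^6).\tag{2}$$
For $q\neq0$ these are the invariants of $(\mathbb C^*/q^{\mathbb Z},\,c\,dz/z)$. There are two such charts, exchanged by $(c,z)\mapsto(-c,z^{-1})$.

A point $z\in\mathbb C^*/q^{\mathbb Z}$ of order $m$ satisfies $z^d=\chi q^\alpha$. Here $d\mid m$, $\gcd(\alpha,d)=1$, and $\chi$ is a root of unity of exact order $r=m/d$. The pair $(\alpha/d\bmod1,\chi)$ depends only on the point.

Take $0\le\alpha<d$ and fix $\xi$ with $\xi^d=\chi$. The curve $z^d=\chi q^\alpha$ is irreducible, with normalisation
$$q=\varepsilon^d,\qquad z=\xi\varepsilon^\alpha.\tag{3}$$
Thus $V$ has one branch for each pair $(\alpha/d,\chi)$, with coordinates $(c,\varepsilon)$. So $V$ is smooth, and its points over nodal cubics are the classes
$$(c,\alpha/d,\chi)\sim(-c,-\alpha/d,\chi^{-1}).\tag{4}$$
The integer $d$ is the type of the corresponding cusp. There are $\lceil\varphi(d)\varphi(m/d)/2\rceil$ cusps of type $d$.

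The point (3) tends to a smooth point of the nodal cubic exactly when $d=1$. Hence
$$V_{U_1}=\{(a,b,P):P\text{ has exact order }m\text{ in the smooth locus of }E_{a,b}\}.\tag{5}$$

### 2.2. The quotient

Consider triples $(A,B,v)$, where
$$A=\sum_{i=0}^4a_is^{4-i}t^i,\qquad B=\sum_{j=0}^6b_js^{6-j}t^j,$$
and $v\in V$ lies over $(a_0,b_0)$. They form $V\times\mathbb A^{10}$. Let $W$ be the open subset where $(A,B)$ is not of the form $(a\ell^4,b\ell^6)$ with $\ell$ linear.

The group $G$ of substitutions $(s,t)\mapsto(\lambda s+\nu t,\lambda\kappa t)$ acts on $W$, with $\lambda$ acting on $v$. Let $W^\circ\subset W$ be the locus where $4A^3+27B^2\not\equiv0$.

**Proposition 2.1.** *The geometric quotient $Q_m=W/G$ exists. It is a projective ninefold with finite quotient singularities. For open $U\subsetneq X_1(m)$,*
$$\pi^{-1}(U)\cong(V_U\times\mathbb P_{E_8})/\mathbb G_m,\tag{6}$$
*where $\mathbb G_m$ acts on $\mathbb P_{E_8}$ diagonally, with weights independent of $U$. The image $\Sigma$ of $W\setminus W^\circ$ consists of one point over each cusp.*

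*Proof.* The functions $a_0,b_0$ have no common zero on the affine variety $V_U$. So there are functions $f,f'$ on $V_U$, of weights $-4,-6$, with $4a_0f+6b_0f'=1$. Replace $a_1,b_1$ by
$$\sigma=fa_1+f'b_1,\qquad c_1=4a_0b_1-6b_0a_1.$$
This coordinate change has determinant one. The substitution $s\mapsto s+\nu t$ sends $\sigma$ to $\sigma+\nu$. Thus $\{\sigma=0\}$ is a slice for the unipotent subgroup, and the diagonal torus preserves it.

The slice is $V_U\times\mathbb A^9$, with the following coordinates and torus weights:
$$c_1:\ \lambda^{10}\kappa,\qquad a_i:\ \lambda^4\kappa^i\ \ (2\le i\le4),\qquad b_j:\ \lambda^6\kappa^j\ \ (2\le j\le6).\tag{7}$$
The complement of $W$ meets it in $V_U\times0$. The torus acts on $V_U\times(\mathbb A^9\setminus0)$ with finite stabilisers. Dividing first by $\kappa$ and then by $\lambda$ gives the geometric quotient (6), which has finite quotient singularities.

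This quotient is $\operatorname{Proj}\mathcal A(U)$, where $\mathcal A(U)$ is the ring of functions on $V_U\times\mathbb A^{10}$ invariant under $\{\kappa=1\}\subset G$, graded by $\kappa$. By the slice description, $\mathcal A(U)$ is finitely generated, with degree zero part $\mathcal O(U)$. These rings form a quasi-coherent sheaf of graded algebras. Hence $Q_m=\operatorname{Proj}\mathcal A$ is projective over $X_1(m)$.

Finally, if $4A^3+27B^2\equiv0$, then $(A,B)=(-3h^2,2h^3)$ for a quadratic form $h$. The value $h(1,0)\ne0$ is determined by $(a_0,b_0)$. The triple lies in $W$ exactly when $h$ has distinct roots. Completing the square and rescaling $t$ then gives $h=h(1,0)(s^2+t^2)$. So there is one such orbit over each cusp. ∎

For $m\ge5$, the action of $\mathbb G_m$ on $V$ is free. Indeed, a nontrivial automorphism of an elliptic curve fixes no point of order greater than three, and by (4) a nontrivial stabiliser at a cusp forces $d,r\le2$. Then $V\to X_1(m)$ is a $\mathbb G_m$-torsor, so it is Zariski locally trivial. Together with (6), this proves A(1).

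We will verify the moduli statements with the following criterion.

**Lemma 2.2.** *Let $M\subset Q_m$ be open. Suppose that a point of $M$ is attached to every isomorphism class in a moduli problem, and that:*

- *(a) classifying maps of families are holomorphic;*
- *(b) objects with the same point are isomorphic;*
- *(c) every point of $W$ over $M$ has an analytic neighbourhood $W'$ and a finite surjection $T\to W'$ such that $T\to M$ is the classifying map of a family.*

*Then $M$ is a coarse moduli space.*

*Proof.* Conditions (b) and (c) give the bijection on points. Let $\Psi$ be a map on $M$ whose compositions with classifying maps are holomorphic. Its pullback to $W'$ is continuous, because $T\to W'$ is closed and surjective. It is holomorphic outside a nowhere dense analytic subset, because $T\to W'$ has local sections there. Since $W$ is smooth, the Riemann extension theorem shows that the pullback is holomorphic. Locally $Q_m$ is the quotient of a smooth slice in $W$ by a finite group, so $\Psi$ is holomorphic. ∎

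We also use simultaneous resolution [KM, Theorem 4.28]. A flat family of Du Val surface singularities over a germ has a simultaneous minimal resolution after a finite surjective base change.

## 3. Marked surfaces: proof of A(2)

The anticanonical models of weak del Pezzo surfaces of degree one are the sextics
$$S_{A,B}=\{y^2=x^3+Ax+B\}\subset\mathbb P(1,1,2,3)$$
with Du Val singularities [D, §8.3]. The singularities are Du Val exactly when $4A^3+27B^2\not\equiv0$ and $(A,B)$ is not of the form $(a\ell^4,b\ell^6)$ [M]. Every isomorphism between such sextics is induced by a linear substitution in $s,t$.

**The point attached to $(Y,\theta)$.** Contract $\theta$ to a point $P$ of a smooth surface $\tilde S$. The pullback of $-K_{\tilde S}$ is $D+\theta$, which is nef of square one. So $\tilde S$ is a weak del Pezzo surface of degree one. Since $-K_Y$ is nef, no $(-2)$-curve of $\tilde S$ contains $P$. We may therefore regard $P$ as a smooth point of the anticanonical model $S_{A,B}$.

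Choose $t$ so that $D$ maps onto $C=\{t=0\}=E_{a_0,b_0}$. As $\theta\cdot D=1$, the curve $D$ maps isomorphically to its image in $\tilde S$, and $P$ is a smooth point of $C$.

If $D$ is irreducible, then $D\cong C$. Otherwise $D\to C$ contracts the chain of components that miss $\theta$, and $C$ is nodal. In both cases $\operatorname{Pic}^0C\to\operatorname{Pic}^0D$ is an isomorphism. It takes $\mathcal O_C(o-P)$ to $\mathcal O_D(D)$, where $o$ is the origin of $C$. Thus $P$ has exact order $m$.

By (5), we obtain a point $(A,B,P)\in W^\circ$ over $U_1$, well defined up to $G$. It determines $(Y,\theta)$, which is recovered by resolving $S_{A,B}$ and blowing up $P$. This proves (b).

**Condition (a).** Let $(\mathcal Y,\Theta)\to T$ be a family and put $L=\omega_{\mathcal Y/T}^{-1}(\Theta)$. The dimensions $h^0(L^k)$ and $h^0(\omega^{-1})$ are constant on fibres. By Grauert's theorem, the direct images are locally free and commute with base change.

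Locally on $T$, let $t$ be the product of a generating section of $\omega^{-1}$ and the canonical section of $\mathcal O(\Theta)$. Lift the remaining generators $s,x,y$ from one fibre. Their relation in degree six has holomorphic coefficients. Completing the square and the cube gives holomorphic $A,B$. The coordinates of $P$ are the values of $x/s^2$ and $y/s^3$ on $\Theta$, so they are holomorphic too.

**Condition (c).** Over a small open set of $W^\circ$ lying over $U_1$, take the family of sextics. The point $P$ is smooth on the Cartier divisor $C$, hence smooth on the surface. Resolve simultaneously after a finite base change, and blow up the section $P$.

Let $Y$ be a resulting fibre. The pullback of the smooth or nodal cubic $C$ to the minimal resolution is a smooth curve or a cycle. Its strict transform $D\subset Y$ is anticanonical. As above, $\mathcal O_D(D)$ has degree zero on each component and has exact order $m$. So $\mathcal O_D(kD)$ has no cohomology for $0<k<m$. The sequences
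$$0\to\mathcal O_Y((k-1)D)\to\mathcal O_Y(kD)\to\mathcal O_D(kD)\to0$$
give $h^0(kD)=1$ and $h^1(kD)=0$ for $k<m$. For $k=m$ they show that $|mD|$ is a base point free pencil. Hence $Y$ has index $m$, and the exceptional curve is a marking with the prescribed point of $M_m$.

Lemma 2.2 now proves A(2). ∎

## 4. Families of genus one curves

**Lemma 4.1.** *Let $\mathcal C\to T$ be a proper flat family of Gorenstein curves, and let $\omega$ generate its relative dualising sheaf. Suppose that every fibre has $h^0(\mathcal O)=1$ and has a smooth point, and that the smooth fibres are dense. Then the invariants $(a,b)$ of the smooth fibres extend holomorphically to $T$.*

*Proof.* Choose a local section $o$ through the smooth locus. By duality, on every fibre $H^1(\mathcal O(ko))=0$ and $h^0(\mathcal O(ko))=k$ for $k\ge1$. So the direct images of $\mathcal O(ko)$ are locally free and commute with base change.

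The usual construction gives functions $x,y$ with poles of orders $2,3$ along $o$, satisfying $y^2=x^3+ax+b$, with $dx/2y=\omega$ at $o$. The coefficients $a,b$ are holomorphic and equal the invariants on smooth fibres. By density they are independent of $o$. ∎

### 4.1. Polygons

An *$N$-gon* is a nodal cycle of $N\ge1$ rational curves. We recall the standard form of its deformations (compare [DR, VII]).

Let $q_i$, $i\in\mathbb Z$, be holomorphic functions on a germ $T$ that vanish at its centre and satisfy $q_{i+N}=q_i$. Glue the charts $\{x_iy_i=q_i\}\subset\mathbb C^2\times T$ by $y_ix_{i+1}=1$, and call the result $\tilde Z$. Write
$$z_i=x_i,\qquad z=z_0,\qquad q=q_0\cdots q_{N-1},$$
so that $z_i=q_iz_{i+1}$. Define an automorphism $\gamma$ by $z_{i+N}\circ\gamma=z_i$.

The quotient $Z(q_\bullet)=\tilde Z/\langle\gamma\rangle$ is a proper flat deformation of an $N$-gon. Its dualising sheaf is generated by $dz/z=dz_i/z_i$. Where $q\ne0$, the fibre is $\mathbb C^*/q^{\mathbb Z}$. Where $q=0$, the fibre is a polygon, and the fibre of $\tilde Z$ is its universal cover.

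Every deformation of an $N$-gon is locally of this form. Indeed, with independent parameters $q_i$ and the sections $z_i=1$, this is the universal deformation of the stable $N$-pointed $N$-gon.

An automorphism of $\tilde Z$ preserving $dz/z$ moves the $i$th central component to the $(i+k)$th for some fixed $k$, which we call its *shift*. It pulls $z_{i+k}$ back to $z_i$ times a unit on the base, because their ratio has zero derivative along the fibres.

### 4.2. Curves with a cyclic action

An *$m$-curve* is a triple $(C,\omega,g)$ such that:

- $C$ is a smooth genus one curve or a polygon, and $\omega$ generates its dualising sheaf;
- $g$ is an automorphism of order $m$ preserving $\omega$, and $\langle g\rangle$ acts freely on the smooth locus;
- the stabiliser of each node acts on its two branches by inverse characters.

We attach to it a point $v(C,\omega,g)\in V$.

If $C$ is smooth, then $g$ is translation by a point $P$ of order $m$. Put $v=(a,b,P)$.

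If $C$ is an $N$-gon, choose coordinates $z_i$ as above, so that $\omega=c\,dz_i/z_i$. The map $g$ rotates the cycle by $N\alpha/d$ steps, where $\alpha/d$ is in lowest terms. Then $g^d$ multiplies each $z_i$ by a root of unity. The condition at the nodes says that all these roots equal a single $\chi$, which has order $m/d$. Put $v=(c,\alpha/d,\chi)$. By (4), this does not depend on the orientation of the cycle.

**Lemma 4.2.** *In a proper flat family of $m$-curves over $T$, the map $v:T\to V$ is holomorphic.*

*Proof.* This is clear near a smooth fibre. Near an $N$-gon with data $(\alpha/d,\chi)$, write the family as $Z(q_\bullet)$, with $\omega=c\,dz/z$ for a unit $c$.

Lift $g$ to an automorphism $\tilde g$ of shift $N\alpha/d$. It commutes with $\gamma$. The map $\tilde g^d\gamma^{-\alpha}$ has shift zero. Its $r$th power is a deck transformation of shift zero, hence the identity. By continuity,
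$$\tilde g^d=[\chi]\gamma^\alpha\tag{8}$$
on all nearby fibres, where $[\chi]$ multiplies every $z_i$ by $\chi$. In particular, all nearby singular fibres have the same data $(\alpha/d,\chi)$.

Choose integers with $\alpha\alpha'+d\beta=1$. The map $h=\tilde g^{\alpha'}\gamma^\beta$ has positive shift $N/d$. Therefore $z\circ h=\eta z$, where $\eta$ is a unit times $q_0\cdots q_{N/d-1}$. So $\varepsilon=\xi^{-\alpha'}\eta$ is holomorphic on $T$.

On a smooth fibre, $\tilde g$ is multiplication by some $\phi$ with $\phi^d=\chi q^\alpha$, and $\eta=\phi^{\alpha'}q^\beta$. Hence
$$\varepsilon^d=q,\qquad \xi\varepsilon^\alpha=\phi^{\alpha\alpha'}(\chi q^\alpha)^\beta=\phi .$$
On a singular fibre, $h^d=[\chi^{\alpha'}]\gamma$ preserves no component of the universal cover. So $h$ preserves none either, and $\eta=0$.

In both cases $v$ is the point $(c,\varepsilon)$ of the chart (3). ∎

## 5. Wahl–Halphen surfaces: proof of A(3) and A(4)

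We verify the three conditions of Lemma 2.2 for $Q_m\setminus\Sigma$.

### 5.1. The classifying map

Let $Y$ be a Wahl–Halphen surface. Wahl singularities are not Gorenstein, so all singular points lie on $D$.

At such a point, apply the classification of log canonical surface pairs with reduced boundary [KM, Theorem 4.15]. The pair is toric with its full boundary, or purely log terminal, or of dihedral type. In the last two cases $K_Y+D$ is not Cartier. Hence $D=\{w=0\}$ in the model (1).

Away from $D$, the surface is smooth with trivial canonical bundle, so the other fibres are Kodaira fibres. None is multiple, since the canonical bundle restricts nontrivially to the reduction of a multiple fibre. Each therefore has $h^0(\mathcal O)=1$ and a component of multiplicity one.

The relatively minimal smooth model of $Y$ is a rational elliptic surface, so its Jacobian $J$ is rational [CD, Proposition 5.6.1].

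A rational function with poles only on $D$ comes from $\mathbb P^1$. Thus $h^0(-K_Y)=1$ and $h^0(-mK_Y)=2$. In particular, $Y$ determines $D$ and the fibration.

Now let $\mathcal Y\to T$ be a family. The reflexive powers $\omega^{[k]}$ of its relative canonical sheaf are locally eigensheaves of the covers in (1). So they are flat over $T$ and commute with base change. By Grauert's theorem, locally on $T$ we can choose a section $\Omega^{-1}$ of $\omega^{[-1]}$ and a section $s$ of $\omega^{[-m]}$ such that $\Omega^{-m}$ and $s$ span $H^0(-mK)$ on every fibre. Then $\Omega$ is a relative two-form with divisor $-D$, and $t=\Omega^{-m}/s$ defines the fibration.

Over $\{t\ne\infty\}$, form the cyclic cover
$$Z=\operatorname{Spec}\bigoplus_{k=0}^{m-1}\omega^{[k]},$$
using $s$ to trivialise $\omega^{[m]}$. It is étale over the smooth points of the surfaces. Over a Wahl point of index $r$, it consists of $m/r$ copies of the cover in (1).

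The space $Z$ carries a function $u$ with $u^m=t$ and a deck transformation $g$ with $u\circ g=\zeta u$. On each surface it is the normalised base change along $u^m=t$. The map $Z\to\mathbb C_u\times T$ is proper and flat, with connected fibres. Its dualising sheaf is generated by the $g$-invariant form $\omega$ defined by
$$\Omega=\omega\wedge dt/t.$$

By the local description of $D$, each fibre $Z_0$ over $u=0$ is nodal. It is connected with trivial dualising sheaf, so it is smooth of genus one or a polygon. The weights $(1,-1)$ in (1) show that $(Z_0,\omega,g)$ is an $m$-curve. Lemma 4.2 gives a holomorphic map $v:T\to V$.

By Lemma 4.1, the invariants of $(Z_u,\omega)$ are holomorphic on $\mathbb C_u\times T$. They are invariant under $u\mapsto\zeta u$, so they are holomorphic functions $A(t),B(t)$.

Near $t=\infty$, the relative dualising sheaf is generated by $t\omega$. Applying Lemma 4.1 there shows that $t^{-4}A$ and $t^{-6}B$ are holomorphic. So $A$ and $B$ are polynomials of degrees at most $4$ and $6$, with holomorphic coefficients. We regard them as binary forms.

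The point $v$ lies over $(A(0),B(0))$; for a polygon this follows from (2) and §4.1. The equation $y^2=x^3+Ax+B$ is birationally the Jacobian $J$. Its discriminant is nonzero. It is not of the form $(a\ell^4,b\ell^6)$, since that would make $J$ birational to the product of an elliptic curve and $\mathbb P^1$. Thus $(A,B,v)\in W^\circ$.

Rescaling $\Omega$ changes $(A,B,v)$ by a scalar matrix in $G$. Changing the coordinate $t$ while keeping its zero changes $(A,B,v)$ by an element with $\lambda=1$. All of $G$ arises from these two kinds of change. We have therefore attached a point of $Q_m\setminus\Sigma$ to each surface and proved (a).

Over a cusp of type $d$, every node of $Z_0$ has stabiliser $\langle g^d\rangle$, of order $r=m/d$. Hence $Y$ is smooth exactly when its point lies over $U_m$. Otherwise all its singularities have index $m/d$.

### 5.2. Injectivity

Suppose that $Y$ and $Y'$ give the same point. Choose $\Omega$ and $t$ on each so that the triples $(A,B,v)$ are equal. We first construct an isomorphism over a small disc around $t=0$ that preserves $\omega$.

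We use an elementary fact. If $L$ is holomorphic near $0$ and $\sum_{j=0}^{m-1}L(\zeta^ju)=0$, then
$$L(u)=F(\zeta u)-F(u)\tag{9}$$
for a holomorphic $F$. Indeed, the Taylor coefficients of $L$ in degrees divisible by $m$ vanish, and the coefficient in any other degree $k$ can be divided by $\zeta^k-1$.

*The smooth case.* Choosing sections identifies both $Z$ and $Z'$ with the pullback of the Weierstrass family to the $u$-disc. The actions have the form
$$g(p,u)=(p+\phi(u),\zeta u),\qquad g'(p,u)=(p+\phi'(u),\zeta u),$$
with $\phi(0)=\phi'(0)=P$. So $\phi'-\phi$ is the fibrewise exponential of a function $L$ with $L(0)=0$. Since both actions have order $m$, we have $\sum_j L(\zeta^ju)=0$. Take $F$ as in (9). Translation by its exponential conjugates $g$ to $g'$.

*The nodal case.* Write $Z=Z(q_\bullet)$ and $Z'=Z(q'_\bullet)$ over the $u$-disc, oriented so that $c(0)$ is the same. By (2), the functions $c$ and $q$ agree for the two families and depend only on $t$.

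At each node the total space is $xy=u^r$. So every $q_i$ and $q_i'$ has order $r$, and the two polygons have the same number $N$ of sides. This has the following consequence.

> (∗) If $\psi(u)$ is meromorphic of order $rl$, with $l\in\mathbb Z$, then $z'=\psi(u)z$ extends to an isomorphism $Z\to Z'$.

Indeed, this map identifies $z'_{i+l}$ with a unit times $z_i$, and it commutes with $\gamma$.

Lift $g$ and $g'$ with shift $N\alpha/d$. The lifts are $(z,u)\mapsto(\phi(u)z,\zeta u)$ and $(z,u)\mapsto(\phi'(u)z,\zeta u)$, and $\rho=\phi'/\phi$ is a unit. Both $m$th powers equal $\gamma^{r\alpha}$, so $\prod_{j=0}^{m-1}\rho(\zeta^ju)=1$. On the central fibre both lifts satisfy (8) with the same $\chi$, so $\rho(0)^d=1$.

Write $\rho(0)=\zeta^{rl}$ and apply (9) to $L=\log(\rho/\rho(0))$. Then $\psi=u^{rl}e^F$ satisfies $\rho(u)=\psi(\zeta u)/\psi(u)$. By (∗), multiplication by $\psi$ is an equivariant isomorphism $Z\to Z'$.

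In either case, taking quotients gives the required local isomorphism of $Y$ and $Y'$.

*Globalisation.* Put $K=\mathbb C(t)$. The forms $\omega$ make the generic fibres $Y_K$ and $Y'_K$ torsors under $J_K$. Over the completion of $K$ at any point $t\ne0$, both are trivial, because the fibre has a component of multiplicity one. Over $\mathbb C((t))$ they are isomorphic, because the local isomorphism induces a formal one, which algebraises over $\mathbb C[[t]]$.

Their difference therefore lies in the Tate–Shafarevich group of $J_K$. This group is isomorphic to $\operatorname{Br}J$ [CD, Ch. V, §4], which vanishes because $J$ is rational.

We obtain a birational map $Y\dashrightarrow Y'$ over $\mathbb P^1$ that preserves $\omega$. It is an isomorphism over $t\ne0$, by uniqueness of relatively minimal models. Near $t=0$, it differs from our local isomorphism by translation by a meromorphic section of the Jacobian.

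In the smooth case, this section is holomorphic. In the nodal case, the translation is $z\mapsto\psi(t)z$ with $\psi$ meromorphic in $t$. The order of $\psi$ in $u$ is divisible by $m$, hence by $r$, so the translation is biregular by (∗). Thus $Y\cong Y'$, which proves (b).

### 5.3. Existence in families

Fix $\mathbf w\in W^\circ$. Choose a small disc $\Delta$ around $t=0$ whose closure contains no other zero of the discriminant of $\mathbf w$. Choose a neighbourhood $W'$ of $\mathbf w$ on which the discriminant has no zero in an outer annulus $\Delta'\subset\Delta$. We construct a family over $\Delta$ and glue it to the Weierstrass family along $\Delta'$.

*The smooth case.* If $E_{a_0,b_0}$ is smooth, the point $P$ extends to a section $P(t)$ of order $m$. Put $T=W'$. Let $Z$ be the pullback of the Weierstrass family along $u^m=t$, and put $g(p,u)=(p+P(t),\zeta u)$. This action is free.

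*The nodal case.* Let $\mathbf w$ lie on the branch $(\alpha/d,\chi)$, with coordinate $\varepsilon$. Formula (2) gives functions $c(t),q(t)$ on $\Delta\times W'$, with $q(0)=\varepsilon^d$.

Let $n$ be the order of $q(t)$ at $t=0$ for the point $\mathbf w$. It is finite because $\mathbf w\in W^\circ$. By Weierstrass preparation, $q=e^dR$, where $e$ is a unit and $R$ is a polynomial in $t$ with leading term $(-t)^n$. Let $T\subset W'\times\mathbb C^n$ be the reduced subspace defined by
$$R(t)=\prod_{j=0}^{n-1}(\tau_j^d-t),\qquad\varepsilon=e(0)\prod_{j=0}^{n-1}\tau_j .\tag{10}$$
The map $T\to W'$ is finite, with one point over $\mathbf w$. It is surjective, because the first equation implies the $d$th power of the second, and we can multiply $\tau_0$ by any $d$th root of unity.

Choose $\alpha'$ with $\alpha\alpha'\equiv1\pmod d$. Put $e_0=e(u^m)$, and $e_j=1$ for $j>0$. Define
$$q_{nl+j}(u)=e_j\cdot\bigl(\tau_j-\zeta^{-r\alpha'l}u^r\bigr),\qquad l\in\mathbb Z,\quad0\le j<n.\tag{11}$$
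These functions are periodic with period $N=nd$, and they satisfy
$$q_0\cdots q_{N-1}=q(u^m),\qquad q_{i+n\alpha}(\zeta u)=q_i(u).$$
Let $Z=Z(q_\bullet)$ and $\omega=c\,dz/z$. The first identity shows that the invariants are $(A,B)$. The second shows that
$$z_{i+n\alpha}\circ\tilde g=\xi z_i,\qquad u\circ\tilde g=\zeta u$$
defines an automorphism of $\tilde Z$. Since $\tilde g^m=\gamma^{r\alpha}$, it descends to an automorphism $g$ of $Z$ of order $m$ that preserves $\omega$.

The action is free over $u\ne0$. Over $u=0$ there are two cases.

- If $\varepsilon\ne0$, then (10) shows that $g$ is translation by $\xi\varepsilon^\alpha$. This point has order $m$, so the action is free.
- If $\varepsilon=0$, then $g$ rotates the polygon by the fraction $\alpha/d$, and $g^d$ acts by $\chi$. Only the nodes can have a nontrivial stabiliser. At a node, the stabiliser $\langle g^d\rangle$ acts on $(x_i,y_i,u)$ by $(\chi,\chi^{-1},\zeta^d)$. By (11), the quotient has the form (1), after rescaling $x_i$ by an invariant unit.

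So $Z/\langle g\rangle$ is a $\mathbb Q$-Gorenstein family with at most Wahl singularities, and $v(Z_0,\omega,g)$ is the prescribed point of $V$. The fibre over $t=0$ is $mD$ with $D$ reduced, and the pair is log canonical.

*Gluing.* After a further finite base change, resolve simultaneously the Weierstrass family over $\Delta'\cup(\mathbb P^1\setminus\Delta)$. Shrink $T$ around its point over $\mathbf w$ so that it is Stein and contractible.

Over $\Delta'\times T$, the family $Z/\langle g\rangle$ is a torsor under the smooth Weierstrass family $\mathcal E$. Consider the exponential sequence
$$0\to\Lambda\to\mathcal O\to\mathcal E\to0,$$
where $\Lambda$ is the local system of periods. The space $\Delta'\times T$ is Stein and homotopy equivalent to a circle. Hence $H^1(\mathcal O)=H^2(\Lambda)=0$, and the torsor is trivial.

Glue the two families by a trivialisation. The result is proper and flat over $T$. The form $\Omega=\omega\wedge dt/t$ agrees with $(dx/2y)\wedge dt/t$ on the overlap, and the latter is holomorphic and nowhere zero on the outer piece. Thus every fibre $Y$ has $K_Y\sim-D$.

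It remains to show that $Y$ is projective and rational. On its minimal resolution $\hat Y$, the form $\Omega$ has poles and no zeros, so all plurigenera vanish. The rational Weierstrass surface has a singular fibre. Consequently the relatively minimal model of $\hat Y$ has a fibre with singular reduction, and has positive Euler number.

Noether's formula gives $\chi(\mathcal O_{\hat Y})>0$, and hence $h^1(\mathcal O_{\hat Y})=0$. A compact complex surface with $h^1(\mathcal O)=P_2=0$ is projective and rational [BHPV]. Since $Y$ has rational singularities, it is projective too, by Artin's contraction criterion.

After shrinking $W'$, the map $T\to W'$ is again finite and surjective. This proves (c).

Lemma 2.2 now gives A(3) and the moduli statement in A(4). Finally, the family just constructed covers a full neighbourhood of $\mathbf w$, so it has smooth members arbitrarily near its central fibre. By §5.2, every Wahl–Halphen surface is such a central fibre. This completes the proof of Theorem A. ∎

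**Remark.** The points of $\Sigma$ are the limits, as $(a,b,P)$ tends to a cusp, of the isotrivial surfaces with $(A,B)=(ah^2,bh^3)$ and $h=s^2+t^2$. These surfaces have two fibres of type $I_0^*$. Since $Q_m$ is separated, these degenerations have no Wahl–Halphen limit.

## 6. Proof of Theorem B

**Reduction to $M_m$.** The Fricke map sends $(E,\omega,P)$ to $(E/\langle P\rangle,\omega',P')$. Here $\omega'$ pulls back to $\omega$, and $P'$ is the image of a point whose Weil pairing with $P$ is $\zeta$. It is a $\mathbb G_m$-equivariant automorphism of the part of $V$ over smooth cubics.

On a chart of type $1$, it replaces $q$ by $q^m$. It therefore maps that chart isomorphically to a chart of type $m$, with $\varepsilon=q$. Thus $V_{U_1}\cong V_{U_m}$ equivariantly, and (6) gives
$$\pi^{-1}(U_1)\cong\pi^{-1}(U_m).$$
Both sides contain $\lceil\varphi(m)/2\rceil$ points of $\Sigma$. So it suffices to study $\pi^{-1}(U_1)$.

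**(1)** Let $m\ge4$. On $V_{U_1}$ we have $2P\ne0$ and $3P\ne0$. Hence
$$y(P)/(x(P)-x(2P))$$
is a unit of weight one. This gives $V_{U_1}\cong U_1\times\mathbb G_m$, and (6) becomes $\pi^{-1}(U_1)\cong U_1\times\mathbb P_{E_8}$.

**(2)** For $m=2$ and $m=3$, moving $P$ to $(0,0)$ gives the normal forms
$$y^2=x^3+p_2x^2+p_4x\ \ (p_4\ne0),\qquad y^2+p_1xy+p_3y=x^3\ \ (p_3\ne0).$$
So $V_{U_1}\cong\mathbb A^1\times\mathbb G_m$ with a diagonal action, and (6) is toric.

For $m=2$, set $p_4=1$. The quotient is then taken by the $\mathbb G_m$ with parameter $\kappa$ in (7), and by the involution that negates $p_2$, $c_1$ and the $b_j$. These are the weights and signs of [MZ, Proposition 3.3], so we recover their toric variety.

For $m=4$ and $m=5$, the curve $X_1(m)$ is rational and has exactly two cusps of type $d>1$. So $U_1\cong\mathbb G_m$, and $U_1\times\mathbb P_{E_8}$ is toric.

Conversely, suppose that $M$ is a toric variety minus a finite set. By normality, $\mathcal O(M)$ is the ring of regular functions on that toric variety, so it is a monoid algebra. It also equals $\mathcal O(\pi^{-1}(U_1))=\mathcal O(U_1)$. Hence $U_1$ is $\mathbb A^1$ or $\mathbb G_m$.

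Classically, $X_1(m)$ has genus zero exactly when $m\le10$ or $m=12$. For $m=6,7,8,9,10,12$, the number of cusps of type $d>1$ is $3,3,4,5,6,8$ respectively. Thus $m\le5$.

**(3)** The birational statement follows from (1) for $m\ge4$, and from (2) for $m=2,3$. For $m=2,3$, any toric completion of $\pi^{-1}(U_1)$ compactifies $M$. In the other genus zero cases, $\mathbb P^1\times\mathbb P_{E_8}$ does. In all remaining cases $M$ dominates a curve of positive genus, so it is not unirational.

**(4)** The forgetful map is holomorphic by the universal property. Its fibre over $Y$ is the set of $(-1)$-curves modulo $\operatorname{Aut}Y$. We count this set as in the description of automorphisms in [CaD, §2].

For general $Y$, all fibres of the elliptic fibration are irreducible. So $\operatorname{Pic}(Y_K)=\operatorname{Pic}(Y)/\mathbb ZD$, and Tsen's theorem gives $J(K)=D^\perp/\mathbb ZD\cong\mathbb Z^8$.

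A class $\theta$ with $\theta\cdot D=1$ has odd square, so exactly one class $\theta+kD$ has square $-1$. This class is effective by Riemann–Roch. It is therefore $C+jD$, with $C$ an irreducible horizontal curve and $j\ge0$. Adjunction gives $-1-2j=C^2\ge-1$, so $j=0$.

Thus the $(-1)$-curves correspond bijectively to the classes of degree $m$ on $Y_K$. These classes form a $J(K)$-torsor, on which translation by $p\in J(K)$ acts by adding $mp$. So there are $m^8$ orbits under translations.

By (7), the stabiliser in $G$ of a general point of $W$ is trivial for $m\ge3$, and is $\{\pm1\}$ for $m=2$. An automorphism of $Y$ changes $(\Omega,t)$ by an element of this stabiliser. Hence $\operatorname{Aut}Y=J(K)$ for $m\ge3$.

For $m=2$, the group is generated by $J(K)$ and the involution associated with a degree two class. That involution fixes the class and acts by $-1$ on $J(K)$, so it preserves each translation orbit. The degree is $m^8$ in every case. ∎
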